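\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\g{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fn{\mathfrak n}
\newcommand\fs{\mathfrak s}
\newcommand\fz{\mathfrak z}
\newcommand\B{\mathcal B}
\newcommand\la{\lambda}
\newcommand\cyc{\sum_{\rm cyc}}
\newcommand\no[1]{{:}#1{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Non-linear superconformal algebras vs Lie superalgebras: a classification}
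\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the vertex superalgebras which are freely generated by a Virasoro vector $L$ and by primary fields of conformal weights $1$ and $3/2$, and in which $L$ enters the OPE of the fields of weight $3/2$ through a nondegenerate form. Each of them comes from a Lie superalgebra with a minimal grading. Except for the $N=2$ algebra at $c=3$ and for explicit families built on $psl(n|n)$, they are the universal minimal $W$-algebras, up to an affine tensor factor. We assume nothing on parities, on reductivity of the currents, or on the existence of a classical limit.
\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be a vertex superalgebra over $\C$, freely generated by a Virasoro vector $L$, primary fields $J^a$ of conformal weight $1$, and primary fields $G^u$ of conformal weight $3/2$. Suppose that the coefficient of $L$ in the OPE of $G^u$ with $G^v$ is a nondegenerate bilinear form. We then say that $W$ is of \emph{minimal type}. In this paper we find all vertex superalgebras of minimal type.

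The problem goes back to the search for extended superconformal algebras. Those with linear OPE are governed by transitive group actions on quadrics \cite{K}. Knizhnik \cite{Kn} and Bershadsky \cite{Be} found many more by allowing terms quadratic in the currents, and Romans \cite{R} studied their analogues with even fields $G^u$. Fradkin and Linetsky \cite{FL} and Bowcock \cite{Bo} produced lists of such algebras with reductive currents, and saw that they match lists of simple Lie superalgebras. Kac, Roan and Wakimoto \cite{KRW,KW} constructed the algebras in these lists by quantum Hamiltonian reduction. They are the universal minimal $W$-algebras $W^k(\g,\theta)$.

To our knowledge, the converse has been available only under further hypotheses. The closest result is in the thesis of De Sole \cite{D}, which treats reductive currents and odd fields $G^u$, assuming that $W$ has a quasi-classical limit. In such a limit the quadratic terms drop out of the brackets between the modes which preserve the vacuum, and these modes span a Lie superalgebra \cite{BW}. This says nothing about algebras existing only at isolated values of the central charge. The uniqueness theorems of \cite{ACKL} and \cite{KMP} do apply to a single algebra, but they start from a given $\g$. A different classification problem in low conformal weight, for rational vertex operator algebras, is studied in \cite{SY}.

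We attach to every $W$ of minimal type a finite dimensional Lie superalgebra $\g$ with a minimal grading and an invariant form $\B$, and we show that these data determine $W$. Every nondegenerate $\B$ occurs. A degenerate $\B$ occurs only for $N=2$ and $N=4$, and we list these cases: see Theorem \ref{class}. It follows that $W$ is the tensor product of some $W^k(\bar\g,\theta)$ with an affine vertex algebra, with exceptions only for $\bar\g=psl(n|n)$ and for the $N=2$ algebra at $c=3$: see Theorem \ref{final}.

The method comes from Kac, M\"oseneder Frajria and Papi \cite[\S5]{KMP}. For a given simple Lie algebra, they write the $\la$-bracket of $G^u$ and $G^v$ in terms of unknown equivariant maps, and let the Jacobi identity determine these maps. They observe that the Jacobi identity also forces numerical relations on the Lie algebra itself. We do the same calculation with no Lie algebra given, and we find that it forces the Lie algebra to exist. The multiplicity one statements used in \cite{KMP} are then unavailable. We replace them by two contractions of a Bianchi identity (Lemma \ref{contr}). These show that the quadratic terms only shift the linear ones, and the shifted linear terms are the bracket and the invariant form of $\g$.

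The proof has some further consequences.
\begin{enumerate}
\item {\it Algebras with relations:} free generation is used only up to weight $5/2$ (Corollary \ref{quot}).
\item {\it A construction without Hamiltonian reduction:} it applies to every Lie superalgebra with a minimal grading and a nondegenerate invariant form, simple or not (Proposition \ref{regular}).
\item {\it The polynomial $p(k)$:} we obtain the polynomial of \cite{AKMPP} by one formula, valid also for superalgebras (Remark \ref{pk}).
\end{enumerate}

\section{Vertex algebras of minimal type}
\subsection{Setup and conventions}
Vector spaces are superspaces, and vertex algebra means vertex superalgebra. Multilinear maps are even. The words symmetric and skewsymmetric, and the symbols $S^2$ and $\bigwedge^2$, have their super meaning, and $\tr$ is the supertrace. We write formulas as if all vectors were even, the signs being supplied by the Koszul rule. Equivalently, one extends scalars to a Grassmann algebra and uses even vectors only. The few arguments which depend on parity are spelled out. The symbol $\cyc$ denotes the sum over the cyclic permutations of $u,v,w$.

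Let $\fa$ and $U\neq 0$ be finite dimensional. Let $W$ be freely generated by a conformal vector $L$ of central charge $c$, primary fields $J^a$ ($a\in\fa$) of weight $1$, and primary fields $G^u$ ($u\in U$) of weight $3/2$. Isomorphisms are required to preserve $L$. Let $T$ be the translation operator. Since $W$ has no vectors of weight $1/2$, we have
\begin{equation}\label{JJ}
[J^a{}_\la J^b]=J^{[a,b]}+\la\,\kappa(a,b),\qquad [J^a{}_\la G^u]=G^{au}.
\end{equation}
Skewsymmetry and the Jacobi identities involving at most one $G$ say that $\fa$ is a Lie superalgebra, $\kappa$ is an invariant symmetric form, and $U$ is an $\fa$-module.

We view $S^2\fa$ inside $\fa\otimes\fa$ and put $\no{a\otimes b}=\no{J^aJ^b}$. In a unique way,
\begin{equation}\label{GG}
[G^u{}_\la G^v]=Q(u,v)L+\no{P(u,v)}+TJ^{K(u,v)}+(\la+\tfrac12T)J^{H(u,v)}+\tfrac{\la^2}{2}\,\omega(u,v),
\end{equation}
where $Q,\omega$ take values in $\C$, $K,H$ in $\fa$, and $P$ in $S^2\fa$. Skewsymmetry of the $\la$-bracket means that $H$ is symmetric and $Q,P,K,\omega$ are skewsymmetric in $u,v$.

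\begin{defi}
$W$ is of \emph{minimal type} if $Q$ is nondegenerate.
\end{defi}

Fix a basis $\{b_i\}$ of $\fa$ and write $P(u,v)=\sum P^{ij}(u,v)\,b_i\otimes b_j$. For $\xi\in\fa^*$ set
$$
P_\xi(u,v)=\sum P^{ij}(u,v)\,\xi(b_i)\,b_j\in\fa,\qquad
\varphi(u,v)=\sum P^{ij}(u,v)\,b_ib_j\in\End U.
$$
If $\beta$ is a bilinear form on $\fa$, then $\beta a$ denotes the functional $\beta(a,\cdot)$.

The space $S^2\fa$ is spanned by the tensors $b\otimes b$, and for these the Wick formulas give
\begin{align}
[L_\la \no{J^bJ^b}]&=(T+2\la)\no{J^bJ^b}+\tfrac{\la^3}{6}\kappa(b,b),\label{W1}\\
[J^a{}_\la \no{J^bJ^b}]&=\no{J^{[a,b]}J^b}+\no{J^bJ^{[a,b]}}+\la\big(2\kappa(a,b)J^b+J^{[b,[b,a]]}\big),\label{W2}\\
[\no{J^bJ^b}\,{}_\la G^w]&=2\,\no{J^bG^{bw}}+\la G^{b^2w},\label{W3}\\
[G^w{}_\la \no{J^bJ^b}]&=-2\,\no{J^bG^{bw}}+(\la+T)G^{b^2w}.\label{W4}
\end{align}

\subsection{Jacobi identities with two \texorpdfstring{$G$}{G}}
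\begin{proposition}\label{two}
The Jacobi identities for the triples $(L,G^u,G^v)$ and $(J^a,G^u,G^v)$ hold if and only if $K=0$, the maps $Q,P,H,\omega$ are $\fa$-equivariant, and
\begin{gather}
\tfrac c2\,Q(u,v)+\kappa(P(u,v))=\tfrac32\,\omega(u,v),\label{R1}\\
\kappa(a,H(u,v))=\omega(au,v),\label{R2}\\
Q(u,v)a+2P_{\kappa a}(u,v)+\sum P^{ij}(u,v)[b_i,[b_j,a]]=\tfrac12\big(H(au,v)-H(u,av)\big).\label{R3}
\end{gather}
\end{proposition}
\begin{proof}
Put $X_n=G^u_{(n)}G^v$. The identity for $(L,G^u,G^v)$ amounts to
$$L_{(m)}X_n=(\tfrac m2-n)X_{m+n-1}\qquad(m\ge2).$$
By \eqref{W1}, the case $(m,n)=(2,0)$ gives $K=0$ and the case $(3,0)$ gives \eqref{R1}. In the other cases both sides vanish.

Now expand $[J^a{}_\la[G^u{}_\mu G^v]]=[G^{au}{}_{\la+\mu}G^v]+[G^u{}_\mu G^{av}]$ by means of \eqref{W2}. The terms free of $\la$ express equivariance. The coefficients of $\la\mu$ and of $\la^2$ both give \eqref{R2}. The coefficient of $\la$ says that the left hand side of \eqref{R3} equals $H(au,v)-\frac12[a,H(u,v)]$. By equivariance of $H$, this is \eqref{R3}.
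\end{proof}

\subsection{Jacobi identities with three \texorpdfstring{$G$}{G}}
From now on $K=0$. Set $E(u,v)=\frac32Q(u,v)+\varphi(u,v)\in\End U$.

\begin{proposition}\label{three}
The Jacobi identities for the triples $(G^u,G^v,G^w)$ hold if and only if
\begin{gather}
E(v,w)u-E(u,v)w=\tfrac12H(v,w)u+\tfrac12H(u,v)w-H(u,w)v,\label{R4}\\
\cyc P_\xi(u,v)w=0\qquad\text{for all }\xi\in\fa^*.\label{R5}
\end{gather}
\end{proposition}
\begin{proof}
Write $e_1,e_2,e_3$ for $E(v,w)u$, $E(w,u)v$, $E(u,v)w$. Define $h_i$ and $q_i$ in the same way from $H$ and $Q$. By \eqref{W3} and \eqref{W4},
$$[G^u{}_\la[G^v{}_\mu G^w]]-[G^v{}_\mu[G^u{}_\la G^w]]-[[G^u{}_\la G^v]_{\la+\mu}G^w]$$
has degree at most one in $\la,\mu$. The coefficient of $\la$ is $G^x$ with $x=e_1-e_3-\frac12h_1+h_2-\frac12h_3$, so it vanishes exactly when \eqref{R4} holds. The coefficient of $\mu$ gives the same relation with $u$ and $v$ exchanged. The constant term is
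$$
-2\cyc\sum P^{ij}(u,v)\,\no{J^{b_i}G^{b_jw}}+TG^y,\qquad
y=e_1+e_2-\tfrac12(h_1-h_2)-(q_1+q_2+q_3).
$$
The vectors $\no{J^aG^u}$ span a copy of $\fa\otimes U$ which meets the span of the $TG^u$ trivially. Hence \eqref{R5} is necessary.

Conversely, \eqref{R4} and the exchanged relation give $e_1+e_2-2e_3=\frac32(h_1-h_2)$. Ther\-e\-fore
$$y=\tfrac23(e_1+e_2+e_3)-(q_1+q_2+q_3)=\tfrac23\cyc\varphi(u,v)w,$$
and this is zero if \eqref{R5} holds.
\end{proof}

Relation \eqref{R5} is the first Bianchi identity for $P_\xi$. Its link with quadratic Poisson brackets was exploited in \cite{CMS}.

\begin{proposition}\label{exist}
Let $\fa$ be a Lie superalgebra with an invariant symmetric form $\kappa$, and let $U$ be an $\fa$-module. Let $c\in\C$, and let $Q,P,H,\omega$ be equivariant maps, with the above symmetries, satisfying \eqref{R1}--\eqref{R5}. Then there is a unique freely generated vertex algebra with these $\la$-brackets.
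\end{proposition}
\begin{proof}
By \cite[Theorem 3.9]{DK}, a non-linear Lie conformal superalgebra freely generates its universal enveloping vertex algebra. One needs a sesquilinear, skewsymmetric $\la$-bracket on the generators, with values in their tensor algebra. It must lower the total conformal weight, and satisfy the Jacobi identity modulo the reordering relations of lower weight.

Only the Jacobi identity needs comment. The proofs of Propositions \ref{two} and \ref{three} use just sesquilinearity, skewsymmetry, the Wick formulas, and the reordering of $\no{G^uJ^a}$ in weight $5/2$. So they are valid in this setting too.
\end{proof}

\section{Calculation of the quadratic term}
Define an invariant symmetric form on $\fa$ by
$$\gamma(a,b)=\tr_\fa(\ad a\,\ad b)+\tr_U(ab).$$
The following lemma is the crucial step.

\begin{lemma}\label{contr}
Assume that $\tr_Ua=0$ for all $a\in\fa$. Let $P:\bigwedge^2U\to S^2\fa$ be an equivariant map satisfying \eqref{R5}, and set
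$$S(v,w)=\sum P^{ij}(b_jw,v)\,b_i\in\fa .$$
Then $S$ is symmetric and equivariant, and
\begin{gather}
\varphi(u,v)w=S(v,w)u-S(u,w)v,\label{C1}\\
\sum P^{ij}(u,v)[b_i,[b_j,a]]=P_{\gamma a}(u,v)-S(au,v)+S(u,av).\label{C2}
\end{gather}
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{ric}
\xi(S(v,w))=\tr_U\big(x\mapsto P_\xi(x,v)w\big),
\end{equation}
so $S$ is equivariant. Take the trace over $x$ in
$$P_\xi(x,v)w+P_\xi(v,w)x+P_\xi(w,x)v=0.$$
The middle term contributes zero, so $S(v,w)=S(w,v)$.

Let $\{\xi^i\}$ be the basis dual to $\{b_i\}$. Apply \eqref{R5} to $\xi^i$ and the vectors $u,v,b_iw$, and sum over $i$:
$$\sum\big(P^{ij}(u,v)\,b_jb_iw+P^{ij}(v,b_iw)\,b_ju+P^{ij}(b_iw,u)\,b_jv\big)=0 .$$
Since $P^{ij}=P^{ji}$, this is \eqref{C1}.

To prove \eqref{C2}, fix $\xi$ and put $R=P_\xi$. Equivariance of $P$ gives, for $b\in\fa$,
$$R(bu,v)+R(u,bv)=\sum P^{ij}(u,v)\,\xi([b,b_i])\,b_j+[b,R(u,v)].$$
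Replace $b$ by $[a,b]$, regard both sides as linear operators applied to $b$, and take the trace over $\fa$. On the right we obtain
\begin{equation}\label{right}
\xi\Big(\sum P^{ij}(u,v)[b_i,[b_j,a]]\Big)-\tr_\fa\big(\ad a\,\ad R(u,v)\big).
\end{equation}
On the left, each of the two operators factors through $U$. By cyclicity of the trace, their total trace is that of the operator
$$x\mapsto[a,R(x,v)]u+[a,R(u,x)]v$$
on $U$. By \eqref{R5}, $R(x,v)u+R(u,x)v=R(u,v)x$, so this operator is
$$x\mapsto aR(u,v)x-R(x,v)au+R(x,u)av .$$
By \eqref{ric}, its trace is $\tr_U(aR(u,v))-\xi(S(v,au))+\xi(S(u,av))$. Compare with \eqref{right}. Since $\gamma(a,P_\xi(u,v))=\xi(P_{\gamma a}(u,v))$, we get \eqref{C2}.
\end{proof}

The hypothesis on traces holds when $\fa$ preserves a nondegenerate form on $U$, such as $Q$. We now shift the linear terms of the OPE, and set
\begin{equation}\label{shift}
M=H+2S,\qquad \Lambda=2\kappa+\gamma,
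\end{equation}
\begin{equation}\label{Ra}
R_a(u,v)=\tfrac12\big(M(au,v)-M(u,av)\big)-Q(u,v)a .
\end{equation}

\begin{proposition}\label{shifted}
Under the hypotheses of Lemma \ref{contr}, relation \eqref{R4} is equivalent to
\begin{equation}\label{special}
M(u,v)w-M(u,w)v=2Q(v,w)u-Q(u,v)w+Q(u,w)v,
\end{equation}
and relation \eqref{R3} is equivalent to
\begin{equation}\label{main}
P_{\Lambda a}(u,v)=R_a(u,v).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{C1},
$$\varphi(v,w)u-\varphi(u,v)w=2S(u,w)v-S(v,w)u-S(u,v)w.$$
So \eqref{R4} reads
$$3Q(v,w)u-3Q(u,v)w=\big(M(w,v)u-M(w,u)v\big)+\big(M(u,v)w-M(u,w)v\big).$$
Subtracting the same relation with $v$ and $w$ exchanged, we obtain three times \eqref{special}. Conversely, \eqref{special}, applied to the two brackets, returns this relation. The second claim follows by substituting \eqref{C2} in \eqref{R3}.
\end{proof}

\section{Minimal \texorpdfstring{$\tfrac12\mathbb Z$}{Z/2}-grading of a Lie superalgebra}
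In this section $\fa$ is a Lie superalgebra, $U\ne0$ is an $\fa$-module, $Q$ is an invariant skewsymmetric form on $U$, and $M:S^2U\to\fa$ is equivariant.

Let $\langle\cdot,\cdot\rangle$ be a symplectic form on $\C^2$. Identify $\fs=sl(2)$ with $S^2\C^2$ by $(st)r=\langle s,r\rangle t+\langle t,r\rangle s$. On
\begin{equation}\label{g}
\g=\fs\oplus\fa\oplus(\C^2\otimes U)
\end{equation}
define a bracket as follows. The subalgebra $\fs\oplus\fa$ is a direct sum and acts naturally on $\C^2\otimes U$, and
$$[s\otimes u,t\otimes v]=Q(u,v)\,st+\langle s,t\rangle M(u,v).$$
A Cartan element of $\fs$ gives a grading $\g=\g_{-1}\oplus\g_{-1/2}\oplus\g_0\oplus\g_{1/2}\oplus\g_1$, with $\dim\g_{\pm1}=1$, $\g_{\pm1/2}\cong U$ and $\g_0=\fa\oplus\C$. This is a \emph{minimal grading}. By $\fs$-equivariance, every Lie superalgebra which decomposes as in \eqref{g} under an $sl(2)$-subalgebra has a bracket of this form.

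The next lemma is well known in the even case \cite{F,CS}.

\begin{lemma}\label{lie}
$\g$ is a Lie superalgebra if and only if \eqref{special} holds. In that case, the invariant symmetric forms $\B$ on $\g$ correspond to the pairs $(\Lambda,\ell)$, where $\Lambda$ is an invariant symmetric form on $\fa$, $\ell\in\C$, and
\begin{equation}\label{ell}
\Lambda(a,M(u,v))=-2\ell\,Q(au,v).
\end{equation}
The three summands in \eqref{g} are orthogonal, and
$$\B|_\fa=\Lambda,\qquad \B(x,y)=\ell\tr_{\C^2}(xy)\ \ (x,y\in\fs),\qquad \B(s\otimes u,t\otimes v)=-2\ell\langle s,t\rangle Q(u,v).$$
\end{lemma}
\begin{proof}
Since $\dim\C^2=2$, it suffices to check the Jacobi identity on $s\otimes u$, $s\otimes v$, $t\otimes w$. The cyclic sum of the double brackets is $\langle s,t\rangle\,s\otimes x$, where
$$x=2Q(u,v)w-Q(v,w)u-Q(w,u)v+M(w,v)u-M(w,u)v .$$
Its vanishing is \eqref{special}.

An $\fs$-invariant form makes the summands orthogonal and is a multiple of the trace form on $\fs$. Pair $[s\otimes u,t\otimes v]$ with $x\in\fs$, and use $\tr((st)x)=-2\langle xs,t\rangle$. This gives the formula for $\B$ on $\C^2\otimes U$. Pairing with $a\in\fa$ then gives \eqref{ell}. The remaining invariance conditions express the invariance of $\Lambda$ and $Q$.
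\end{proof}

For the rest of this section we assume \eqref{special}.

\begin{lemma}\label{facts}\

\noindent(1) $Q(M(u,v)w,z)=Q(M(w,z)u,v)$.

\noindent(2) Let $\omega$ be an invariant skewsymmetric form on $U$. If one of $Q,\omega$ is nondegenerate, the other is a multiple of it.

\noindent(3) If $Q$ is nondegenerate and $\dim U\ne0|1$, then no nonzero vector of $U$ is killed by all the $M(v,w)$.

\noindent(4) $\cyc R_a(u,v)w=0$ for all $a\in\fa$.
\end{lemma}
\begin{proof}
Relation \eqref{special} says that
$$q(u,v,w)=M(u,v)w-Q(u,w)v-Q(v,w)u$$
is totally symmetric. If $\omega$ is invariant and skewsymmetric, then $\omega(M(u,v)w,z)$ is symmetric in $w,z$. Hence
\begin{multline}\label{diff}
\omega(q(u,v,w),z)-\omega(q(u,v,z),w)\\
=Q(u,z)\omega(v,w)+Q(v,z)\omega(u,w)-Q(u,w)\omega(v,z)-Q(v,w)\omega(u,z).
\end{multline}
For $\omega=Q$ the right hand side vanishes. So $Q(q(u,v,w),z)$ is totally symmetric, and (1) follows.

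Sum \eqref{diff} over the cyclic permutations of $v,w,z$. The left hand side cancels, and we get
\begin{multline}\label{prop}
Q(u,z)\omega(v,w)+Q(u,v)\omega(w,z)+Q(u,w)\omega(z,v)\\
=\omega(u,z)Q(v,w)+\omega(u,v)Q(w,z)+\omega(u,w)Q(z,v).
\end{multline}
This relation is symmetric in $Q$ and $\omega$, so for (2) we may assume that $Q$ is nondegenerate.

Suppose first that $U$ is purely odd. Then $Q$ and $\omega$ are ordinary quadratic forms, and \eqref{prop} says that $\omega\,dQ=Q\,d\omega$. So $\omega/Q$ is constant. Otherwise, choose even $v,w$ with $Q(v,w)=1$, and subtract a multiple of $Q$ from $\omega$ so that $\omega(v,w)=0$. Let $z$ be $Q$-orthogonal to $v$ and $w$. Then \eqref{prop} gives $\omega(u,z)=0$ when $u$ is also orthogonal to $v$ and $w$, and when $u=v$ or $u=w$. Thus $\omega=0$, and (2) is proved.

Let $u\ne0$ be homogeneous and killed by all the $M(v,w)$. By (1), each $M(u,v)$ acts on $U$ as zero, so
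$$2Q(v,w)u=Q(u,v)w-Q(u,w)v.$$
Fix a homogeneous $w$ with $Q(u,w)\ne0$. We see that $u^\perp\subset\C u$. If $u\in u^\perp$, then taking $v=u$ gives $(2\pm1)Q(u,w)u=0$, the sign depending on the parity of $u$. This is absurd. So $u^\perp=0$, and $U$ is one dimensional, hence odd. This proves (3).

Finally, by \eqref{special},
\begin{align*}
\cyc\big(M(au,v)-M(u,av)\big)w&=\cyc\big(M(au,v)w-M(au,w)v\big)\\
&=\cyc\big(2Q(v,w)au-Q(au,v)w+Q(au,w)v\big).
\end{align*}
The last two terms cancel in the sum, because $Q(au,v)$ is symmetric in $u,v$. This gives (4).
\end{proof}

\begin{lemma}\label{scalar}
Let $Q$ be nondegenerate and $\dim U\neq0|1$. Let $\beta$ be an invariant symmetric form on $\fa$, and let $N:S^2U\to\fa$ be equivariant. If $\beta(b,N(au,v)-N(u,av))$ is symmetric in $a,b$, then there is $\nu\in\C$ such that
$$\beta(a,N(u,v))=\nu\,Q(au,v).$$
\end{lemma}
\begin{proof}
Define $\psi(a)\in\End U$ by $Q(\psi(a)u,v)=\beta(a,N(u,v))$. Then $\psi(a)$ is skew-adjoint for $Q$, and $\psi$ is equivariant. The hypothesis and equivariance give, respectively,
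$$\psi(b)a+a\psi(b)=b\psi(a)+\psi(a)b,\qquad \psi(b)a-a\psi(b)=b\psi(a)-\psi(a)b .$$
Hence $\psi(b)a=b\psi(a)$ for all $a,b$.

By Lemma \ref{facts}(3), $U^\fa=0$, and so $\fa U=U$. If $\sum a_iu_i=0$, then $b\sum\psi(a_i)u_i=0$ for all $b$, whence $\sum\psi(a_i)u_i=0$. Therefore $\phi(au)=\psi(a)u$ defines an operator $\phi$ on $U$, and $\phi a=\psi(a)=a\phi$. Moreover
$$Q(\phi au,v)=-Q(u,a\phi v)=Q(au,\phi v).$$
So $Q(\phi\,\cdot,\cdot)$ is an invariant skewsymmetric form, and $\phi$ is a scalar by Lemma \ref{facts}(2).
\end{proof}

\begin{rem}\label{weak}
Suppose that, in \eqref{GG}, the two-point function $\omega$ is nondegenerate. Then $\tr_Ua=0$, so Proposition \ref{shifted} applies, and $Q$ is a multiple of $\omega$ by Lemma \ref{facts}(2). In this case $W$ is of minimal type as soon as $L$ occurs in \eqref{GG} at all.
\end{rem}

\section{The classification}
\subsection{The Lie superalgebra of \texorpdfstring{$W$}{W}}
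The case $\dim U=0|1$ is elementary and is treated in Theorem \ref{final}(b). In this section we assume $\dim U\ne0|1$.

\begin{defi}
A \emph{minimal triple} $(\g,\fs,\B)$ consists of a finite dimensional Lie superalgebra $\g$, an even subalgebra $\fs\cong sl(2)$ under which $\g$ has the form \eqref{g} with $Q$ nondegenerate, and an invariant symmetric form $\B$ on $\g$. It is \emph{regular} if $\B$ is nondegenerate.
\end{defi}

Every automorphism of $\fs$ extends to an inner automorphism of $\g$. Hence two triples are isomorphic exactly when their data $(\fa,U,Q,M,\Lambda)$ are isomorphic. Here $\ell$ is determined by \eqref{ell}, since $\fa U\neq0$.

Let $W$ be of minimal type, and define $M$ and $\Lambda$ by \eqref{shift}. By Proposition \ref{shifted} and Lemma \ref{lie}, formula \eqref{g} defines a Lie superalgebra $\g$. By \eqref{main},
$$\Lambda\big(b,M(au,v)-M(u,av)\big)=2\Lambda(b,P_{\Lambda a}(u,v))+2Q(u,v)\Lambda(a,b),$$
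which is symmetric in $a,b$. Lemma \ref{scalar} now gives \eqref{ell} for some $\ell$. So $\Lambda$ extends to an invariant form $\B$, and we have attached a minimal triple to $W$.

\begin{proposition}\label{corr}
Fix a minimal triple. The vertex algebras of minimal type with its data $(\fa,U,Q,M,\Lambda)$ correspond bijectively to the equivariant maps $P:\bigwedge^2U\to S^2\fa$ satisfying \eqref{R5} and \eqref{main}.
\end{proposition}
\begin{proof}
Given $P$, we must have $\kappa=\frac12(\Lambda-\gamma)$ and $H=M-2S$. With these definitions, \eqref{R3} and \eqref{R4} hold by Proposition \ref{shifted}.

Apply $\kappa(b,\cdot)$ to \eqref{R3}. The left hand side becomes symmetric in $a,b$, since
$$\kappa(b,[b_i,[b_j,a]])=-\kappa([b_i,b],[b_j,a]).$$
By Lemma \ref{scalar}, $\kappa(a,H(u,v))=\nu Q(au,v)$ for some $\nu$. As $\fa U=U$, the only solution of \eqref{R2} is $\omega=\nu Q$. By Lemma \ref{facts}(2), $\kappa(P(u,v))$ is a multiple of $Q(u,v)$, so \eqref{R1} holds for exactly one value of $c$. Now apply Proposition \ref{exist}.
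\end{proof}

\subsection{Regular triples}
If $\Lambda$ is nondegenerate, then $\ell\ne0$ by \eqref{ell}, because $M\neq0$. So a triple is regular if and only if $\Lambda$ is nondegenerate.

\begin{proposition}\label{regular}
A regular triple is attached to exactly one vertex algebra of minimal type. Its quadratic term is
\begin{equation}\label{Preg}
P(u,v)=\sum_j b^j\otimes R_{b_j}(u,v),
\end{equation}
where $\{b_j\}$ and $\{b^j\}$ are bases of $\fa$ dual with respect to $\Lambda$.
\end{proposition}
\begin{proof}
The map \eqref{Preg} is the only solution of \eqref{main} with values in $\fa\otimes\fa$. It is equivariant and skewsymmetric in $u,v$. By \eqref{ell},
$$\Lambda(b,R_a(u,v))=-\ell\,Q((ab+ba)u,v)-Q(u,v)\Lambda(a,b),$$
so it takes values in $S^2\fa$. It satisfies \eqref{R5} by Lemma \ref{facts}(4). Apply Proposition \ref{corr}.
\end{proof}

\subsection{Critical triples}
Let $M(U,U)$ be the span of the values of $M$. The ideal of $\g$ generated by $\fs$ is
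$$\g'=\fs\oplus M(U,U)\oplus(\C^2\otimes U).$$

\begin{lemma}\label{degenerate}
Let $W$ be of minimal type, and suppose that $\fn=\ker\Lambda$ is nonzero. Then $\ell=0$ and $\fn=M(U,U)$. Moreover, either $\dim U=0|2$ and $\g'\cong sl(2|1)$, or $\dim U=0|4$ and $\g'\cong psl(2|2)$.
\end{lemma}
\begin{proof}
By \eqref{main}, $R_a=0$ for $a\in\fn$, that is,
\begin{equation}\label{D}
M(au,v)-M(u,av)=2Q(u,v)a .
\end{equation}
So $\fn\subset M(U,U)$, and $\fn$ acts faithfully on $U$. Then \eqref{ell} gives first $\ell=0$, and next $M(U,U)\subset\fn$.

Apply \eqref{D} to $w$ and pair with $z$. By Lemma \ref{facts}(1) we get $aM(w,z)+M(w,z)a=2Q(aw,z)$ on $U$. Thus
\begin{equation}\label{cliff}
ab+ba=-(a|b)\qquad(a,b\in\fn),
\end{equation}
where $(a|M(w,z))=-2Q(aw,z)$. This form on $\fn$ is nondegenerate, since the action is faithful. For odd $a,b$, the left hand side of \eqref{cliff} is an ordinary commutator of matrices, so its ordinary trace vanishes and $(a|b)=0$. Hence $\fn$ is even, and it contains an element $a$ with $a^2=1$.

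Let $U_\pm$ be the eigenspaces of $a$. They are isotropic and dual to each other. If $u\in U_+$ and $w\in U_-$, then $M(u,w)$ commutes with $a$, and \eqref{cliff} gives $M(u,w)=Q(u,w)a$. Then \eqref{special} yields
\begin{equation}\label{Mpm}
M(u,v)w=2Q(u,w)v+2Q(v,w)u\qquad(u,v\in U_\pm,\ w\in U_\mp).
\end{equation}
Also, $M(U_\pm,U_\pm)$ kills $U_\pm$, by comparison of eigenvalues.

Suppose that $U_+$ contains a nonzero even vector $u$, and choose an even $w\in U_-$ with $Q(u,w)=1$. By \eqref{Mpm}, the anticommutator of $M(u,u)$ and $M(w,w)$ maps $u$ to $-16u$. By \eqref{cliff} it is the scalar $8$. This contradiction shows that $U$ is purely odd.

If $u,v\in U_+$ are linearly independent, then $M(u,v)\neq0$. Choose $b\in\fn$ with $(M(u,v)|b)\ne0$. By \eqref{cliff}, $M(u,v)b$ is a nonzero scalar on $U_+$. Its image lies in the span of $u$ and $v$, so $\dim U_+\le2$.

If $\dim U_+=1$, then $\fn=\C a$ and $\g'\cong sl(2|1)$. If $\dim U_+=2$, then $\fn$ is one of the two simple ideals of $so(U)=so(4)$, and $\g'\cong psl(2|2)$.
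\end{proof}

Consider now any minimal triple in which $\g'$ is one of these two algebras and is the kernel of $\B$. Put $\fn=M(U,U)$ and write $so(U)=\fn\oplus\fn'$, where $\fn'=0$ for $sl(2|1)$ and $\fn'\cong sl(2)$ for $psl(2|2)$. Let $\fb\subset\fa$ be the preimage of $\fn'$. Then $\fa=\fn\oplus\fb$ is a direct sum of ideals, and $\Lambda$ is nondegenerate on $\fb$. Let $\{b_j\}$ and $\{b^j\}$ be dual bases of $\fb$, and let $\sigma\in S^2\fn'$ be the image of $\sum b^j\otimes b_j$.

\begin{defi}
Such a triple is \emph{critical} if $\sigma$ is $\fn'$-invariant, that is, a multiple (possibly zero) of the Casimir tensor of $\fn'$.
\end{defi}

For $\g'=sl(2|1)$ this is no condition.

\begin{proposition}\label{critical}
A triple as above is attached to a vertex algebra of minimal type if and only if it is critical, and then to exactly one.
\end{proposition}
\begin{proof}
In both algebras \eqref{cliff} holds for the normalized invariant form $(\cdot|\cdot)$. Reversing the argument which led to it, we get $R_a=0$ for $a\in\fn$. For $b\in\fb$ we have $M(bu,v)+M(u,bv)=0$, so $R_b(u,v)=M(bu,v)-Q(u,v)b$.

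Thus \eqref{main} determines $P$ except for its component in $S^2\fn$. That component is $\fn$-equivariant. Now $\bigwedge^2U$ and $S^2\fn$ have only the trivial $\fn$-module in common, and it occurs once in each. So the equivariant solutions of \eqref{main} are
$$P(u,v)=\sum_j\big(M(b^ju,v)\otimes b_j+b_j\otimes M(b^ju,v)\big)+Q(u,v)\Big(t\,C-\sum_jb^j\otimes b_j\Big),$$
where $t\in\C$ and $C\in S^2\fn$ is the inverse of $(\cdot|\cdot)$.

For $\xi=\Lambda b$, relation \eqref{R5} holds by Lemma \ref{facts}(4). For $\xi=(n|\cdot)\in\fn^*$ it reads
\begin{equation}\label{last}
\cyc\Big(t\,Q(u,v)\,nw-2\sum_jQ(nb^ju,v)\,b_jw\Big)=0\qquad(n\in\fn).
\end{equation}
The solutions $(t,\sigma)$ of \eqref{last} form an $\fn'$-submodule of $\C\oplus S^2\fn'$. Since $U$ is odd, $\cyc$ is symmetrization. So $\cyc f(u,v)\,gw\neq0$ whenever the quadratic form $f$ and the operator $g$ are both nonzero. It follows that $(1,0)$ is not a solution, so $t$ is determined by $\sigma$. If $\fn'=0$ we are done, with $t=0$.

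If $\fn'\cong sl(2)$, the same remark shows that $(0,e\otimes e)$ is not a solution, where $e\in\fn'$ is a root vector. Hence $\sigma$ has no component in the five dimensional summand of $S^2\fn'$, and it is invariant.

Conversely, exchange the two ideals of $so(4)$. We obtain an $so(U)$-equivariant map $M':S^2U\to\fn'$ satisfying \eqref{special} with the same $Q$. Lemma \ref{facts}(4), applied to $M'$ and to $n\in\fn$, is precisely \eqref{last} with $t=-1$ and with $\sigma$ the Casimir tensor of $\fn'$. So every invariant $\sigma$ admits a solution. Proposition \ref{corr} completes the proof.
\end{proof}

Combining Lemma \ref{degenerate} with Propositions \ref{regular} and \ref{critical}, we obtain the main result.

\begin{theorem}\label{class}
For $\dim U\ne0|1$, the assignment $W\mapsto(\g,\fs,\B)$ is a bijection between the isomorphism classes of vertex algebras of minimal type and the isomorphism classes of minimal triples which are regular or critical.
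\end{theorem}

For example, the critical triples with $\fb=0$ give the $N=2$ algebra at $c=3$ and the small $N=4$ algebra at $c=-6$.

\begin{corollary}\label{quot}
Let $V$ be strongly generated by a conformal vector and finitely many primary fields of weights $1$ and $3/2$. Assume that the ordered monomials of weight at most $5/2$ in the generators and their derivatives are linearly independent, and that $Q$ is nondegenerate. Then $V$ is a quotient of a vertex algebra of minimal type.
\end{corollary}
\begin{proof}
The proofs of Propositions \ref{two} and \ref{three} compare coefficients only in weight at most $5/2$. So Proposition \ref{exist} gives a freely generated algebra with the same $\la$-brackets, and it maps onto $V$.
\end{proof}

\section{Minimal \texorpdfstring{$W$}{W}-algebras}
The minimal gradings of simple Lie superalgebras with a nondegenerate invariant form are listed in \cite[\S4]{KRW} and \cite[\S5]{KW}. They occur in the simple Lie algebras and in the basic Lie superalgebras. Let $\g$ be one of these, other than $sl(2)$, and let $\theta$ be the root of $\fs$. Normalize the form by $(\theta|\theta)=2$, and let $2h^\vee(\cdot|\cdot)$ be the Killing form.

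We use the following part of \cite[Theorem 5.1]{KW}. For $k\neq-h^\vee$, the algebra $W^k(\g,\theta)$ is freely generated by $L$ and by primary fields $J^a$, $G^u$, with $\fa$ and $U$ as in \eqref{g}. The coefficient of $L$ in \eqref{GG} is a nonzero multiple of the form $Q$ of $\g$, and
\begin{equation}\label{level}
\kappa(a,b)=(k+\tfrac12h^\vee)(a|b)-\tfrac14\tr_\fa(\ad a\,\ad b).
\end{equation}

Let $\fa_0$ be a Lie superalgebra with an invariant symmetric form $\kappa_0$. We call $\kappa_0$ \emph{noncritical} if the sum $\Lambda_0$ of $2\kappa_0$ and the Killing form is nondegenerate. The universal affine vertex algebra $V^{\kappa_0}(\fa_0)$ then has the Sugawara vector $L^{\rm sug}=\sum\no{J^{b^j}J^{b_j}}$, where the two bases are dual with respect to $\Lambda_0$.

\begin{theorem}\label{final}\

\noindent(a) If $\g$ is simple, $\dim U\neq0|1$ and $k\ne-h^\vee$, then the triple of $W^k(\g,\theta)$ is
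$$\big(\g,\ \fs,\ 2(k+h^\vee)(\cdot|\cdot)\big).$$

\noindent(b) Let $W$ be of minimal type, and let $\fa_0$ be the kernel of the action of $\fa$ on $U$. If $\dim U=0|1$, then $W$ is the tensor product of a Neveu--Schwarz vertex algebra and $V^{\kappa_0}(\fa_0)$, with $\kappa_0$ noncritical.

\noindent(c) If $\dim U\neq 0|1$, then $\bar\g=\g'/(\g'\cap\fa_0)$ is a simple Lie algebra or a basic Lie superalgebra. If $\bar\g\not\cong psl(n|n)$, then
$$W\cong W'\otimes V^{\kappa_0}(\fa_0),$$
where $\kappa_0$ is noncritical, and $W'$ is either $W^k(\bar\g,\theta)$ with $k\ne-h^\vee$, or the universal $N=2$ algebra at $c=3$.
\end{theorem}
\begin{proof}
(a) Rescale the fields $G^u$ so that the two forms $Q$ agree. The Killing form of $\g$, restricted to $\fa$, is
$$\tr_\fa(\ad a\,\ad b)+2\tr_U(ab)=2h^\vee(a|b).$$
So \eqref{level} gives $\Lambda=2(k+h^\vee)(\cdot|\cdot)$. By \eqref{ell}, the map $M$ attached to $W^k(\g,\theta)$ is a multiple of the map $M$ of $\g$. Both satisfy \eqref{special}, whose right hand side is not identically zero by Lemma \ref{facts}(3). Hence they are equal.

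(b) Here $\fa=\fa_0$ and $S^2U=0$, so $H=M=0$. Relation \eqref{main} becomes $P_{\Lambda a}(u,v)=-Q(u,v)a$. Thus $\Lambda$ is nondegenerate and $\no{P(u,v)}=-Q(u,v)L^{\rm sug}$. The fields $L-L^{\rm sug}$ and $G^u$ commute with the currents and generate a Neveu--Schwarz algebra. The claim follows from free generation.

(c) An ideal of $\g'$ is an $\fs$-submodule. If it is not contained in $\fa$, then it contains $\fs$, because $Q$ is nondegenerate, and so it equals $\g'$. If it is contained in $\fa$, it acts trivially on $U$. Hence $\fz=\g'\cap\fa_0$ is the centre of $\g'$, and $\bar\g$ is simple.

Suppose that the triple is regular. By \eqref{ell}, $\fa_0$ is the orthogonal complement of $\g'$. So $\B$ induces a nondegenerate form on $\bar\g$, and $\bar\g$ belongs to the list recalled above. The algebra $\g'$ is a perfect central extension of $\bar\g$. Simple Lie algebras have no nontrivial central extensions, and neither do basic Lie superalgebras other than $psl(n|n)$ \cite{IK}. Hence, if $\bar\g\not\cong psl(n|n)$, then $\fz=0$ and $\g=\bar\g\oplus\fa_0$ is an orthogonal sum of ideals. On $\bar\g$ we have $\B=2(k+h^\vee)(\cdot|\cdot)$ for some $k\ne-h^\vee$.

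If the triple is critical, then $\bar\g=\g'$ is $sl(2|1)$ or $psl(2|2)$. In the first case $\fa_0=\fb$, and again $\g=\bar\g\oplus\fa_0$ is an orthogonal sum.

In both situations let $W'$ be the algebra attached to $\bar\g$, and let $\kappa_0$ be the restriction of $\kappa$ to $\fa_0$. Then $W'\otimes V^{\kappa_0}(\fa_0)$ is of minimal type. Its quadratic term differs from that of $W'$ by $-Q(u,v)L^{\rm sug}$. This does not change $S$, since $\fa_0$ acts trivially on $U$. So the tensor product has the same triple as $W$, and Theorem \ref{class} applies.
\end{proof}

By (a) and Theorem \ref{class}, for $\dim U\ne0|1$ the algebra $W^k(\g,\theta)$ determines $\g$, its grading, and $k$. For $\bar\g=psl(n|n)$ the splitting in (c) can fail, as the regular triples with $\g=gl(n|n)$ show. These algebras are still classified by Theorem \ref{class}.

\begin{rem}\label{pk}
Let $W=W^k(\g,\theta)$ with $\g$ as in Theorem \ref{final}(a), and define $\Theta\in\End\fa$ by $(\Theta a|b)=\tr_U(ab)$. Computing the Killing form on $\fs$ shows that the superdimension of $U$ is $d=2h^\vee-4$. From \eqref{ric}, \eqref{main} and \eqref{special} we get
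$$\Lambda(a,S(v,w))=\tr_U\big(x\mapsto R_a(x,v)w\big)=\tfrac12\tr_U(aM(v,w))-\tfrac d2\,Q(av,w).$$
Since $(a|M(v,w))=-2Q(av,w)$, it follows that
$$\kappa(a,b)=\big((k+\tfrac12\Theta)a\,\big|\,b\big),\qquad H=\frac{k+1+\frac12(h^\vee-\Theta)}{k+h^\vee}\,M .$$
Now \eqref{R2} shows that the operator
$$p(k)=\big(k+\tfrac12\Theta\big)\big(k+1+\tfrac12(h^\vee-\Theta)\big)$$
is a scalar, and that $\omega=-\frac{2p(k)}{k+h^\vee}\,Q$. This is the polynomial of \cite{AKMPP}. For Lie algebras, $\Theta$ acts on the $i$-th component of $\fa$ by $h^\vee-\bar h_i^\vee$ in the notation of \cite{KMP}, and we recover the formulas found there.
\end{rem}

\begin{rem}
We make no claim about algebras with degenerate $Q$. By Remark \ref{weak}, in such an algebra either the two-point function of the fields $G^u$ is degenerate, or $L$ does not occur in their OPE.
\end{rem}

\begin{thebibliography}{AKMPP}
\bibitem[AKMPP]{AKMPP} D.~Adamovi\'c, V.~G. Kac, P.~M\"oseneder Frajria, P.~Papi, O.~Per\v{s}e, {\em Conformal embeddings of affine vertex algebras in minimal $W$-algebras I: Structural results}, J. Algebra \textbf{500} (2018), 117--152.
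\bibitem[ACKL]{ACKL} T.~Arakawa, T.~Creutzig, K.~Kawasetsu, A.~R. Linshaw, {\em Orbifolds and cosets of minimal $W$-algebras}, Comm. Math. Phys. \textbf{355} (2017), 339--372.
\bibitem[Be]{Be} M.~Bershadsky, {\em Superconformal algebras in two dimensions with arbitrary $N$}, Phys. Lett. B \textbf{174} (1986), 285--288.
\bibitem[Bo]{Bo} P.~Bowcock, {\em Exceptional superconformal algebras}, Nuclear Phys. B \textbf{381} (1992), 415--430.
\bibitem[BW]{BW} P.~Bowcock, G.~M.~T. Watts, {\em On the classification of quantum $W$-algebras}, Nuclear Phys. B \textbf{379} (1992), 63--95.
\bibitem[CS]{CS} M.~Cahen, L.~J. Schwachh\"ofer, {\em Special symplectic connections}, J. Differential Geom. \textbf{83} (2009), 229--271.
\bibitem[CMS]{CMS} Q.-S. Chi, S.~A. Merkulov, L.~J. Schwachh\"ofer, {\em On the existence of infinite series of exotic holonomies}, Invent. Math. \textbf{126} (1996), 391--411.
\bibitem[D]{D} A.~De Sole, {\em Vertex algebras generated by primary fields of low conformal weight}, Ph.D. thesis, MIT, 2003.
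\bibitem[DK]{DK} A.~De Sole, V.~G. Kac, {\em Freely generated vertex algebras and non-linear Lie conformal algebras}, Comm. Math. Phys. \textbf{254} (2005), 659--694.
\bibitem[F]{F} J.~R. Faulkner, {\em A construction of Lie algebras from a class of ternary algebras}, Trans. Amer. Math. Soc. \textbf{155} (1971), 397--408.
\bibitem[FL]{FL} E.~S. Fradkin, V.~Ya. Linetsky, {\em Classification of superconformal and quasisuperconformal algebras in two dimensions}, Phys. Lett. B \textbf{291} (1992), 71--76.
\bibitem[IK]{IK} K.~Iohara, Y.~Koga, {\em Central extensions of Lie superalgebras}, Comment. Math. Helv. \textbf{76} (2001), 110--154.
\bibitem[K]{K} V.~G. Kac, {\em Superconformal algebras and transitive group actions on quadrics}, Comm. Math. Phys. \textbf{186} (1997), 233--252.
\bibitem[KMP]{KMP} V.~G. Kac, P.~M\"oseneder Frajria, P.~Papi, {\em Yangians vs minimal $W$-algebras: a surprizing coincidence}, arXiv preprint, 2019.
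\bibitem[KRW]{KRW} V.~G. Kac, S.-S. Roan, M.~Wakimoto, {\em Quantum reduction for affine superalgebras}, Comm. Math. Phys. \textbf{241} (2003), 307--342.
\bibitem[KW]{KW} V.~G. Kac, M.~Wakimoto, {\em Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004), 400--458.
\bibitem[Kn]{Kn} V.~G. Knizhnik, {\em Superconformal algebras in two dimensions}, Theoret. and Math. Phys. \textbf{66} (1986), 68--72.
\bibitem[R]{R} L.~J. Romans, {\em Quasi-superconformal algebras in two dimensions and Hamiltonian reduction}, Nuclear Phys. B \textbf{357} (1991), 549--564.
\bibitem[SY]{SY} J.~Sun, R.~Yang, {\em Classification and $C_2$-cofiniteness of rational vertex operator algebras generated in low conformal weights}, arXiv:2611.06983.
\end{thebibliography}
\end{document}
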